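\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathsf e}
\newcommand{\mm}{\mathfrak m}
\newcommand{\TV}{d_{\mathrm{TV}}}

\title[Hawkes processes across the critical point]
{Optimal estimation of the connection probability of mean-field Hawkes processes across the critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The connection probability $p$ of a hidden random graph can be estimated from $N$ Hawkes processes that interact through it. Delattre and Fournier did this for fixed subcritical and supercritical parameters, and left open what happens near the critical point. We find the optimal rate in the critical and supercritical regimes at all horizons, and in the nearly critical subcritical regime at horizons $o(N)$. If each component has $m$ events on average, the rate is $N^{-1/2}+N^{1/2}/m$ until $m$ reaches $4\pi^2p^2N^2/\log N$. After this sharp threshold it falls to $1/N$, because the counts begin to reveal that the degrees are integers.
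\end{abstract}

\maketitle

\section{Introduction}

A Hawkes process is a counting process whose past events raise the rate of future ones. It goes back to Hawkes \cite{Hawkes}, and it is a standard model for networks of neurons, traders or users, in which the events are recorded but the links are not. Delattre and Fournier \cite{DF} proposed the following model for a large network of this kind. Let $\theta_{ij}$, $1\le i,j\le N$, be i.i.d.\ Bernoulli$(p)$ variables, and let $\pi^i$ be independent Poisson random measures with intensity $ds\,dz$, independent of $\theta$. Set
\begin{equation}\label{model}
Z^i_t=\int_0^t\!\int_0^\infty I_{\{z\le\lambda^i_s\}}\pi^i(ds\,dz),\qquad
\lambda^i_t=\mu+\frac1N\sum_{j=1}^N\theta_{ij}\int_0^{t-}h(t-s)\,dZ^j_s ,
\end{equation}
where $\mu>0$ and $h\ge0$. One observes $Z=(Z^1,\dots,Z^N)$ on $[0,T]$ and wants to estimate $p$, without knowing $\theta$, $\mu$ or $h$. Write $ph=\beta g$, where $g$ is a probability density. The system is subcritical, critical or supercritical according as $\beta<1$, $\beta=1$ or $\beta>1$. In the mean-field limit (see \cite{DFH,DF}) the components are independent Poisson processes, whose mean $m_t$ solves
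\begin{equation}\label{mean}
m_t=\mu t+\beta\int_0^tg(t-s)m_s\,ds .
\end{equation}
This limit sees $p$ and $h$ only through their product. All information on $p$ therefore lies in the fluctuations around it.

For fixed $\beta\neq1$, two separate estimators were built in \cite{DF}. Each attains the rate $N^{-1/2}+N^{1/2}/m_T$ up to a small loss, and a toy model suggested that no better rate is possible. Liu \cite{Liu} extended the estimators to partially observed systems, and Liu, Xu and Zhang \cite{LXZ} proved central limit theorems in the subcritical case. Chevallier, L\"ocherbach and Ost \cite{CLO} obtained a similar rate for binary chains and discussed lower bounds in simplified mixture models. Recovery of the links themselves is studied in \cite{BLM,LBB,MS}.

These results on $p$ keep $\beta$ fixed and away from $1$. The behavior near $\beta=1$ is raised as an open problem in \cite[Sections 1.1 and 1.9]{DF}. Scaling limits of critical and nearly critical Hawkes processes have since received much attention, see for instance Jaisson and Rosenbaum \cite{JR}, Horst and Xu \cite{HX}, and Szymanski and Xu \cite{SX}. To our knowledge, the estimation problem has remained open.

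Here we allow $\beta$ to depend on $N$ and to cross $1$. We construct one estimator that needs no knowledge of the regime (Theorem~\ref{upper}), and prove a matching lower bound in the model \eqref{model} itself (Theorem~\ref{lower}). At $\beta=1$, consistent estimation is possible exactly when $T\gg N^{1/4}$. The rate predicted in \cite{DF} turns out to be correct up to $m_T\sim4\pi^2p^2N^2/\log N$, and too pessimistic beyond that point. For fixed $\beta>1$ this also decides the question of optimality in \cite{DF}.

Our lower bound shares two tools with the work of Gao, Gao and Zhu \cite{GGZ} on fluctuations and moderate deviations for mean fields of Hawkes processes. They compare the system with independent Poisson processes. They also perturb the intensities through an exponential martingale, whose quadratic term is controlled outside a negligible event. We apply a similar change of measure to random perturbations of mean zero, namely the deletion of one link per row, so that the first-order term cancels. The Gronwall bounds of \cite{GGZ} grow exponentially in $T$, whereas we use renewal bounds that are uniform in $\beta$. The Poisson model at which we arrive is essentially the toy model of \cite[Section 2.3]{DF}. Two further ideas are borrowed. Detecting a lattice span from an empirical characteristic function is classical (Broadbent \cite{Broadbent}, Kendall \cite{Kendall}), and so is the comparison of two mixtures in lower bounds (see \cite[Chapter 2]{Tsybakov}).

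Section~\ref{sec:main} states the results, and Section~\ref{sec:moments} contains the moment estimates. The upper and lower bounds are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. Two corollaries are derived in Section~\ref{sec:cor}.

\section{Main Results}\label{sec:main}

\subsection{Preliminaries}
We let $N\to\infty$. Each of $\mu,\beta,g,p,T$ may depend on $N$. A constant $b>1$ is fixed, and we make the following assumptions.
\begin{itemize}
\item[(A.1).] $g$ is a probability density on $[0,\infty)$ with $g(t)\le b(1+t)^{-4}$.
\item[(A.2).] $\mu$, $\beta$ and $p/(1-p)$ belong to $[1/b,b]$.
\item[(A.3).] $T\ge1$, and either $T=o(N)$ or $\beta\ge1-O(1/N)$.
\end{itemize}
Thus $T$ is unrestricted in the critical and supercritical cases. Since the parameter sequences are arbitrary, statements along sequences are uniform statements.

\subsubsection*{Notation}
Put $m=m_T$ and $q=1-p$. We write $x\lesssim y$ if $x\le Cy$ with $C$ independent of $N$ and of the time variables, and $x\asymp y$ if also $y\lesssim x$. We write $x=O_\P(y)$ if $x/y$ is tight. For $x\in\mathbb R^N$, $|x|$ is the Euclidean norm, $\overline x$ is the average of the coordinates, and $Px=x-\overline x\one$. The operator norm of a matrix is $\|\cdot\|$. Expectation and $L^k$ norms given $\theta$ are denoted by $\E_\theta$ and $\|\cdot\|_k$. Finally, $\ee(x)=e^{2\pi\ii x}$.

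\subsubsection*{The estimator}
If $T>N$, discard the data after time $N$ and replace $T$ by $N$ in the next three displays. Let $\widehat\mu=N^{1/3}\overline Z_{N^{-1/3}}$ and
\begin{equation}\label{p0}
\widehat p_0=\frac{(\overline Z_T-\widehat\mu T)^2}{(\overline Z_T-\widehat\mu T)^2+\big(|PZ_T|^2-N\overline Z_T\big)_+}.
\end{equation}
This is the empirical variance estimator of \cite{DF}, with the baseline estimated from the first events. Next let $Y=N\,PZ_T/\overline Z_T$ and
\begin{equation}\label{p1}
\Psi_k=\frac1N\sum_{i=1}^NY_i^k\,\ee(\widehat p_0Y_i)\quad(k=0,1),\qquad
\widehat p_1=\widehat p_0-\frac{N}{2\pi|Y|^2}\,\mathrm{Im}\frac{\Psi_1}{\Psi_0}.
\end{equation}
A fraction with zero denominator is read as $0$. We define $\widehat p$ as the projection of $\widehat p_1$ onto $[0,1]$ if
\begin{equation}\label{switch}
2\pi^2N^2\widehat p_0^{\,2}/\overline Z_T\le\tfrac12\log N-2\log\log N,
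\end{equation}
and as $\widehat p_0$ otherwise.

\subsection{Main results}
For $\kappa>0$ define
\begin{equation}\label{rate}
r(\kappa)=\min\left\{1,\ \frac1{\sqrt N}+\frac{\sqrt N}{m},\ \frac1N\exp\Big(\frac{\kappa p^2N^2}{m}\Big)\right\}.
\end{equation}
The first theorem gives the accuracy of $\widehat p$.

\begin{thm}[Upper bound]\label{upper}
Assume (A.1)--(A.3). For every $\kappa>2\pi^2$,
\[
\widehat p-p=O_\P\big(r(\kappa)+\varepsilon_N\big),\qquad \varepsilon_N:=N^{-1/3}T/m .
\]
If $\beta\ge1-N^{-1/6}$, then $\varepsilon_N\lesssim r(\kappa)$. If $\mu$ is known and used in place of $\widehat\mu$, the term $\varepsilon_N$ can be dropped for every $\beta$.
\end{thm}

The second theorem shows that this cannot be improved, even if $\mu$ and $g$ are known.

\begin{thm}[Lower bound]\label{lower}
Assume (A.1)--(A.3), and let $0<\kappa<2\pi^2$. There is $c>0$ such that, for large $N$, one can find pairs $(\beta_j,p_j)$, $j=0,1$, with
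\[
\beta_j=\beta+O(1/N),\qquad p/2\le p_j=p+O(r(\kappa)),\qquad |p_0-p_1|\ge2c\,r(\kappa),
\]
for which the laws $\P_j$ of $(Z_t)_{t\le T}$ under $(\mu,\beta_j,g,p_j)$ satisfy $\TV(\P_0,\P_1)\le1/2$. Consequently every estimator $\check p$ satisfies
\[
\max_{j=0,1}\P_j\big(|\check p-p_j|\ge c\,r(\kappa)\big)\ge1/4 .
\]
If $m=o(N^2)$, one can take $\beta_0=\beta_1=\beta$.
\end{thm}

We call a rate \emph{optimal} if both theorems hold with that rate in place of $r(\kappa)+\varepsilon_N$ and $r(\kappa)$. A rate containing a factor $N^{o(1)}$ is understood up to such a factor. The following two consequences are proved in Section~\ref{sec:cor}.

\begin{cor}[The threshold]\label{cor1}
Assume (A.1)--(A.3) and $\beta\ge1-N^{-1/6}$. Put $m_*=4\pi^2p^2N^2/\log N$. The optimal rate is
\[
\begin{cases}
\min\{1,\,N^{-1/2}+N^{1/2}/m\}&\text{if $m\le xm_*$ for some fixed $x<1$},\\
N^{-1+1/(2x)+o(1)}&\text{if $m\sim xm_*$ for some fixed $x\ge1$},\\
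1/N&\text{if $m\gtrsim N^2$}.
\end{cases}
\]
For fixed $\beta>1$ and $g$, one has $m\asymp e^{\alpha T}$, where $\beta\int_0^\infty e^{-\alpha t}g(t)dt=1$.
\end{cor}

In the supercritical case, the bound in \cite{DF} is $e^{\eta T}(N^{-1/2}+N^{1/2}e^{-\alpha T})$ for any $\eta>0$. Corollary~\ref{cor1} removes the factor $e^{\eta T}$ and identifies the range in which the remaining rate is optimal.

\begin{cor}[The critical point]\label{cor2}
Fix $\mu,g,p$ satisfying (A.1) and (A.2), and let $\beta=1$ and $T\ge1$. Put $\gamma=\int_0^\infty tg(t)dt$ and $T_*=2\pi pN\sqrt{2\gamma/(\mu\log N)}$. The optimal rate is
\[
\begin{cases}
\min\{1,\,N^{1/2}/T^2\}&\text{if $T\lesssim N^{1/2}$},\\
N^{-1/2}&\text{if $N^{1/2}\lesssim T\le xT_*$ for some fixed $x<1$},\\
N^{-1+1/(2x^2)+o(1)}&\text{if $T\sim xT_*$ for some fixed $x\ge1$},\\
1/N&\text{if $T\gtrsim N$}.
\end{cases}
\]
\end{cor}

\begin{rmk}
The constant $2\pi^2$ has a simple origin. Up to a common shift and a blur of order one, $pY_i$ is the in-degree of $i$ plus a noise of variance $\sigma^2\approx p^2N^2/m$. The integer lattice leaves a peak of height $\asymp e^{-2\pi^2\sigma^2}$ in the characteristic function. This peak can be located once it exceeds the sampling error $N^{-1/2}$.
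\end{rmk}

\begin{rmk}
We make no claim when $T\gtrsim N$ and $1-\beta\gg1/N$ hold together. For $m_*\lesssim m\ll N^2$ we determine the constant in the exponent of \eqref{rate}, but not the prefactor.
\end{rmk}

\section{Some Estimates Uniform in the Branching Ratio}\label{sec:moments}

We begin with the deterministic equation. Let $G_0=1$, $G_n(t)=\int_0^tg^{*n}$ and $G=G_1$. For $\rho>0$ put
\[
u_\rho=\sum_{n\ge1}\rho^ng^{*n},\qquad U_\rho(t)=1+\int_0^tu_\rho=\sum_{n\ge0}\rho^nG_n(t).
\]
Then $U_\rho$ is nondecreasing, $U_\rho=1+\rho\,g*U_\rho$, and $m_t=\mu\int_0^tU_\beta$.

\begin{lem}\label{renewal}
The following hold uniformly in $t\ge0$ and $\rho,\beta\in[1/(2b),2b]$.

(1) $U_\rho(t)\gtrsim\min\{t,1/(1-\rho)_+\}$. If $\rho\ge1$ and $\rho\int_0^\infty e^{-\alpha s}g(s)ds=1$, then $U_\rho(t)\asymp1+\int_0^te^{\alpha s}ds$.

(2) $u_\rho(t)\lesssim U_\rho(t)\lesssim1+\int_0^tU_\rho$, and $\int_0^tu_\rho(t-s)^2U_\rho(s)ds\lesssim U_\rho(t)^2$.

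(3) $|\log(U_\rho(t)/U_\beta(t))|\lesssim|\rho-\beta|(1+t)$.
\end{lem}

\begin{proof}
(1) By Markov's inequality, $G_n(t)\ge1/2$ for $n\le t/(2\int sg(s)ds)$. This gives the first bound.

Let $\rho\ge1$. Then $0\le\alpha\le\rho b$, and $\tilde g(t)=\rho e^{-\alpha t}g(t)$ is a density bounded by $\rho b(1+t)^{-4}$. Its first two moments $\gamma_1,\gamma_2$ are $\asymp1$. Let $\tilde U=\sum_{n\ge0}\tilde g^{*n}$ be its renewal measure, and let $\tilde u=\tilde g*\tilde U$. Then $u_\rho(t)=e^{\alpha t}\tilde u(t)$. Every closed unit interval has $\tilde U$-measure at most $\tilde U([0,1])\le e^{\rho b}$. Hence $\tilde u\lesssim1$, that is,
\begin{equation}\label{ubound}
u_\rho(t)\lesssim e^{\alpha t}.
\end{equation}
Wald's identity and Lorden's inequality \cite{Lorden} give $t/\gamma_1\le\tilde U([0,t])\le t/\gamma_1+\gamma_2/\gamma_1^2$. So there is $L\lesssim1$ such that $\tilde U((t,t+L])\ge1$ for all $t\ge0$. Together with \eqref{ubound}, this proves the second assertion.

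(2) The first two bounds follow from $g\le b$ and the equations $u_\rho=\rho g+\rho g*u_\rho$ and $U_\rho=1+\rho g*U_\rho$. If $\rho\le1$, then $u_\rho\le u_1\lesssim1$, and the integral is $\lesssim U_\rho(t)\int_0^tu_\rho\le U_\rho(t)^2$. If $\rho>1$, put $F(t)=\int_0^te^{\alpha s}ds$. We have $\int_0^te^{2\alpha(t-s)}ds\le e^{\alpha t}F(t)$ and $e^{\alpha t}=1+\alpha F(t)$. Moreover
\[
\int_0^te^{2\alpha(t-s)}F(s)ds=\int_0^t\!\int_0^se^{\alpha(t-s)}e^{\alpha(t-s+v)}dv\,ds\le F(t)^2 .
\]
Now use \eqref{ubound} and (1).

(3) Since $G_n(t)\le(bt)^n/n!$, we have $\rho^nG_n(t)\le e^{-n}$ for $n\ge e^2\rho bt$. Therefore $\rho\,\partial_\rho\log U_\rho(t)=U_\rho(t)^{-1}\sum_nn\rho^nG_n(t)\lesssim1+t$.
\end{proof}

We turn to the graph. Define
\[
B=\frac{\beta}{Np}\theta,\qquad H=B-\frac\beta N\one\one^\top,\qquad K=\theta\one,\qquad S=B\one=\frac{\beta}{Np}K .
\]
Let $\Omega_N$ be the event that $\|\theta-p\one\one^\top\|\le4\sqrt N$ and $\max_i|S_i-\beta|\le N^{-1/3}$. Hoeffding's inequality, applied to the row sums and to the bilinear form on a $1/4$-net of the sphere with at most $9^N$ points, gives $\P(\Omega_N)\to1$. On $\Omega_N$ we have $\|H\|\lesssim N^{-1/2}$. From now on $\rho$ is the spectral radius of $B$.

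\begin{lem}\label{graph}
On $\Omega_N$, for large $N$, we have $\rho=\overline S+O(1/N)$ and, uniformly in $i,j$ and $n\ge1$,
\[
(B^n\one)_i=\rho^n\big(1+O(N^{-1/3})\big),\qquad (B^n)_{ij}\lesssim\rho^n/N .
\]
In particular $\rho-\beta=O_\P(1/N)$.
\end{lem}

\begin{proof}
By the Perron--Frobenius theorem, $\min_iS_i\le\rho\le\max_iS_i$, and $Bv=\rho v$ for some $v\ge0$ with $\overline v=1$. From $\rho Pv=PH\one+PHPv$ we get $|Pv|\lesssim1$. Averaging the coordinates of $Bv=\rho v$ gives
\[
\rho=\overline S+N^{-1}\one^\top HPv=\overline S+O(1/N).
\]
The rows of $B$ have Euclidean norm $O(N^{-1/2})$, so $\rho v_i=S_i+O(N^{-1/2})$ and $v_i=1+O(N^{-1/3})$. Comparing $\one$ with $v$ gives the estimate of $B^n\one$. The last bound follows from $(B^n)_{ij}\le(B^{n-1}\one)_i\max_{k,l}B_{kl}$. Finally, $\overline S$ has mean $\beta$ and variance $O(N^{-2})$.
\end{proof}

Put $X_t=\int_0^{t-}g(t-s)dZ_s$ and $M_t=Z_t-\int_0^t\lambda_sds$, so that $\lambda_t=\mu\one+BX_t$. The martingales $M^i$ have no common jumps. We shall use Kunita's inequality \cite[Theorem 4.4.23]{Applebaum}: for predictable $f$ and $k\ge2$,
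\begin{equation}\label{kunita}
\E_\theta\Big|\int_0^tf\cdot dM\Big|^k\le C_k\E_\theta\Big(\int_0^t\sum_lf_l^2\lambda^l\,ds\Big)^{k/2}+C_k\E_\theta\int_0^t\sum_l|f_l|^k\lambda^l\,ds .
\end{equation}

\begin{lem}\label{moments}
On $\Omega_N$, for large $N$, all $t\ge0$, all $i$ and $k\le8$,
\begin{gather}
\E_\theta\lambda^i_t=\mu U_\rho(t)\big(1+O(N^{-1/3})\big),\label{m1}\\
\|\lambda^i_t-\E_\theta\lambda^i_t\|_k+\|\overline X_t-\E_\theta\overline X_t\|_k\lesssim U_\rho(t)/\sqrt N,\label{m2}\\
\big\||P\lambda_t|\big\|_k\lesssim U_\rho(t),\qquad \big\||PX_t|\big\|_k\lesssim\sqrt{NU_\rho(t)}+U_\rho(t).\label{m3}
\end{gather}
\end{lem}

\begin{proof}
Write $U=U_\rho$ and $u=u_\rho$. Iterating $X=g*dM+g*(\mu\one+BX)$ gives $\E_\theta\lambda_t=\mu\sum_nG_n(t)B^n\one$, which proves \eqref{m1}. It also gives
\begin{equation}\label{repr}
X_t-\E_\theta X_t=\int_0^{t-}\big(g(t-s)\,\mathrm{Id}+R(t-s)\big)dM_s,\qquad R=\sum_{n\ge1}g^{*(n+1)}B^n .
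\end{equation}
By Lemma~\ref{graph}, the entries of $R$ are $\lesssim u/N$.

We argue by induction on $k=2,4,8$. Suppose that $\|\lambda^l_s\|_{k/2}\lesssim U(s)$ for all $l$ and $s$, which holds for $k=2$ by \eqref{m1}. If $f$ is deterministic given $\theta$ and $|f_l(s)|\lesssim u(t-s)/N$, then \eqref{kunita} and Lemma~\ref{renewal}(2) yield
\[
\Big\|\int_0^tf\cdot dM\Big\|_k^k\lesssim\big(U(t)^2/N\big)^{k/2}+N^{1-k}U(t)^k\lesssim\big(U(t)/\sqrt N\big)^k .
\]
Both quantities in \eqref{m2} are integrals of this form. This proves \eqref{m2} and $\|\lambda^l_t\|_k\lesssim U(t)$, and closes the induction.

Similarly, $\|\int_0^tg(t-s)dM^j_s\|_k\lesssim\sqrt{U(t)}$. Hence
\[
\|X^j_t-\E_\theta X^j_t\|_k\lesssim\sqrt{U(t)}+U(t)/\sqrt N,\qquad\|X^j_t\|_k\lesssim U(t).
\]
As $P\lambda_t=PHX_t$, the first bound in \eqref{m3} follows. Then $|P\E_\theta X_t|\le(g*|P\E_\theta\lambda|)(t)\lesssim U(t)$, and the second bound follows too.
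\end{proof}

Let $\mm=\E_\theta\overline Z_T$. For $1\le T\le N$, the three lemmas give
\begin{equation}\label{lln}
\overline Z_T=\mm\big(1+O_\P(N^{-1/2})\big),\qquad \log(\mm/m)=O_\P(1).
\end{equation}
If $T=o(N)$, they give the stronger statements
\begin{equation}\label{lln2}
\mm/m\to1,\qquad\sup_{t\le T}|U_\rho(t)/U_\beta(t)-1|\to0\qquad\text{in probability.}
\end{equation}
We also note, for later use, that
\begin{equation}\label{mlow}
m\gtrsim T\min\{T,1/(1-\beta)_+\}.
\end{equation}
Under (A.3), therefore, $m=o(N^2)$ implies $T=o(N)$.

\section{The Upper Bound}\label{sec:upper}

Until the proof of Theorem~\ref{upper} we assume $T\le N$. We work on $\Omega_N$, and \eqref{lln} allows us to exchange $\mm$ and $m$ inside $O_\P$. Put
\[
A=\int_0^TX_t\,dt=\int_0^TG(T-s)\,dZ_s .
\]
Since $Z_T=\mu T\one+BA+M_T$, we have the exact identity
\begin{equation}\label{decomp}
PZ_T=\overline A\,PH\one+PH\,PA+PM_T .
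\end{equation}
By \eqref{m3}, $|PA|=O_\P(\sqrt{Nm}+m)$. Averaging the coordinates of $Z_T$ and using $\overline S=\beta+O_\P(1/N)$, we get
\begin{equation}\label{Abar}
\beta\overline A=\overline Z_T-\mu T+O_\P\big(m/N+\sqrt{m/N}\big).
\end{equation}

\subsection{The empirical variance}

\begin{lem}\label{first}
If $m\ge\sqrt N$, then $\widehat p_0-p=O_\P(N^{-1/2}+\sqrt N/m+\varepsilon_N)$. The term $\varepsilon_N$ is absent if $\widehat\mu$ is replaced by $\mu$.
\end{lem}

\begin{proof}
We expand the squared norm of \eqref{decomp}. We have $|M_T|=O_\P(\sqrt{Nm})$, $N\overline M_T^{\,2}=O_\P(m)$, $|PH\one|\lesssim1$ and $|PH\,PA|=O_\P(\sqrt m+m/\sqrt N)$. By orthogonality, $\langle PH\one,M_T\rangle=O_\P(\sqrt m)$. It\^o's formula gives
\[
|M_T|^2-N\overline Z_T=2\sum_i\int_0^TM^i_{t-}dM^i_t .
\]
The conditional variance of the right side is at most $4\sum_i\int_0^T\|M^i_t\|_4^2\|\lambda^i_t\|_2dt\lesssim N\mm^2$, by \eqref{kunita}. Since $m^{3/2}\le m\sqrt N+m^2/\sqrt N$, these estimates yield
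\begin{equation}\label{var}
|PZ_T|^2-N\overline Z_T=\overline A^{\,2}|PH\one|^2+O_\P\big(m\sqrt N+m^2/\sqrt N\big).
\end{equation}
The $S_i$ are i.i.d., with variance $\beta^2q/(Np)$ and fourth central moment $O(N^{-2})$. Thus
\[
|PH\one|^2=|PS|^2=\beta^2q/p+O_\P(N^{-1/2}).
\]

Since $\sqrt N\le m\le\mu Te^{\beta bT}$, we have $T\to\infty$. As $U_\rho\ge1+\rho G$, it follows that $\E_\theta\overline A\asymp\int_0^T(U_\rho-1)\asymp\mm$. By \eqref{m2}, $m/\overline A=O_\P(1)$.

For $t=N^{-1/3}$ we have $\E_\theta|\overline Z_t-\mu t|\lesssim\sqrt{t/N}+t^2$, so $\widehat\mu-\mu=O_\P(N^{-1/3})$. With \eqref{Abar}, this gives
\[
\overline Z_T-\widehat\mu T=\beta\overline A\,\big(1+O_\P(N^{-1/2}+\varepsilon_N)\big).
\]
Dividing \eqref{var} by the square of this quantity, we obtain $q/p$ up to the stated error. It remains to apply the Lipschitz map $x\mapsto1/(1+x_+)$.
\end{proof}

\subsection{The lattice correction}
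In this subsection $N^2/m=O(\log N)$. Put
\begin{gather*}
\sigma^2=\frac{(Np)^2}{\mm},\qquad \zeta=\frac{1+\sigma^2}{\sqrt N},\qquad z_i=\frac{K_i-Np}{\sqrt N},\\
a=\frac{PK}{Np},\qquad\xi=\theta a,\qquad n=\frac{Np}{\mm}M_T .
\end{gather*}
Note that $|\xi|=\beta^{-1}|H\,PK|=O_\P(\sqrt N)$ and $|n|=O_\P(\sigma\sqrt N)$. We first expand the normalized counts to second order.

\begin{lem}\label{expansion}
There are a random scalar $y$ and a random vector $e$ with $|e|=O_\P(1+\sigma^2)$ such that $pY=K+\xi+n+e+y\one$.
\end{lem}

\begin{proof}
Let $A_2=\int_0^TG(T-s)\overline X_sds$ and $D=\int_0^TG(T-s)PX_sds$. By \eqref{m3}, $|D|=O_\P(\sqrt{NTm}+m)$. Since $P\lambda_s=\overline X_sPH\one+PH\,PX_s$, we have
\[
PA=A_2\,PH\one+PHD+P\int_0^TG(T-s)dM_s .
\]
The last two terms have norm $O_\P(\sqrt{Nm}+m/\sqrt N)$, because $T\le N$. Inserting this in \eqref{decomp} gives
\begin{equation}\label{second}
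\big|PZ_T-\overline A\,PH\one-A_2\,PHPH\one-PM_T\big|=O_\P(\sqrt m+m/N).
\end{equation}
Next,
\[
\overline A=\mu\int_0^TG+\overline SA_2+\frac1N\one^\top HD+\int_0^TG(T-s)d\overline M_s=\beta A_2+O_\P(T+\sqrt m+m/N).
\]
Here $T/m=O_\P(\sigma^2/N)$ and $m^{-1/2}=O_\P(\sigma/N)$. With \eqref{Abar}, this shows that $\beta\overline A$ and $\beta^2A_2$ both equal $\overline Z_T(1+O_\P((1+\sigma^2)/N))$.

Multiply \eqref{second} by $Np/\overline Z_T$. Use the identities
\[
(Np/\beta)PH\one=PK,\qquad (Np/\beta^2)HPH\one=\xi,
\]
the bound $|PK|=O_\P(N)$, and \eqref{lln} for the martingale term. We get $pY=P(K+\xi+n)+e$, with $e$ as stated.
\end{proof}

Next we average out the noise $n$ and the blur $\xi$. For real $t$ set
\[
\Phi_k(t)=\frac1N\sum_{i=1}^Nz_i^k\,\ee(tz_i+\xi_i+n_i).
\]

\begin{lem}\label{charfun}
There is a complex random variable $\chi$, with $\chi-e^{-2\pi^2q^2}\to0$ in probability, such that for each fixed $L$, uniformly in $|t|\le L$ and for $k=0,1$,
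\[
\Phi_k(t)=\chi\,e^{-2\pi^2\sigma^2}(2\pi\ii\,pq\,t)^ke^{-2\pi^2pq\,t^2}+O_\P(\zeta).
\]
\end{lem}

\begin{proof}
We make three replacements, and estimate each error for fixed $t$ and $k=0,1,2$. The $t$-derivative of the error of index $k$ is $2\pi\ii$ times the error of index $k+1$. Uniformity for $k=0,1$ then follows from $\sup_{[-L,L]}|f|\le\int_{-L}^L(|f|/(2L)+|f'|)$.

\emph{The noise.} Let $\omega=2\pi Np/\mm$, $\psi=e^{\ii\omega}-1-\ii\omega$ and $\ell_s=\E_\theta\overline Z_s$. Define $F^i_s=\exp(\ii\omega M^i_s+\psi(\ell_T-\ell_s))$. Then $|F^i_s|\le1$, $F^i_T=\ee(n_i)$, $F^i_0=e^{\psi\mm}$, and
\[
dF^i_s=F^i_{s-}\big[(e^{\ii\omega}-1)\,dM^i_s+\psi\,(\lambda^i_s-\ell'_s)\,ds\big].
\]
By \eqref{m2} and \eqref{m3}, $\E_\theta|\lambda_s-\ell'_s\one|\lesssim U_\rho(s)$. Also $|\psi|\le\omega^2/2$ and $\omega^2\mm=4\pi^2\sigma^2$. For a $\theta$-measurable vector $c\in\mathbb C^N$, orthogonality of the $M^i$ therefore gives
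\[
\E_\theta\Big|\sum_ic_i\big(\ee(n_i)-e^{\psi\mm}\big)\Big|\lesssim|c|\,(\sigma+\sigma^2).
\]
Moreover $\psi\mm=-2\pi^2\sigma^2+O(\sigma^4/N)$, and $\sigma^2=O_\P(\log N)$. Take $c_i=z_i^k\ee(tz_i+\xi_i)$, for which $|c|=O_\P(\sqrt N)$. We may thus replace $\ee(n_i)$ by $e^{-2\pi^2\sigma^2}$ at a cost $O_\P(\zeta)$.

\emph{The blur.} Given $K$, the vector $a$ is fixed and the rows of $\theta$ are independent uniform subsets of sizes $K_i$. For a uniform subset $E$ of size $l$, let $\xi(E)=\sum_{j\in E}a_j$ and $\chi_l=\E[\ee(\xi(E))\mid K]$. By conditional independence, replacing $\ee(\xi_i)$ by $\chi_{K_i}$ costs $O_\P(N^{-1/2})$.

Now add to $E$ a uniform element $J$ of its complement. Since $\sum_ja_j=0$, given $E$ the variable $a_J$ has mean $-\xi(E)/(N-l)$, and its second moment is at most $|a|^2/(N-l)$. Also $\E[\xi(E)^2\mid K]\le|a|^2$. Taylor's formula yields
\[
|\chi_{l+1}-\chi_l|\lesssim\frac{|a|+|a|^2}{N-l}.
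\]
Put $\chi=\chi_{\lfloor Np\rfloor}$. On $\Omega_N$ we have $|a|\lesssim1$ and $N-K_i\gtrsim N$, so $|\chi_{K_i}-\chi|\lesssim(1+|z_i|)/\sqrt N$. Replacing $\chi_{K_i}$ by $\chi$ costs another $O_\P(N^{-1/2})$.

To identify $\chi$ we use H\'ajek's theorem \cite{Hajek}. It states that if $\sum_ja_j=0$, $\max_j|a_j|/|a|\to0$ and $l/N$ stays away from $0$ and $1$, then $\xi(E)$ is asymptotically centered normal with variance $\frac lN(1-\frac lN)|a|^2$. Here $\max_j|a_j|\to0$ and $|a|^2-q/p\to0$ in probability. So the variance is $q^2+o_\P(1)$, and $\chi-e^{-2\pi^2q^2}\to0$.

\emph{The degrees.} The $z_i$ are i.i.d., so $N^{-1}\sum_iz_i^k\ee(tz_i)=\E[z_1^k\ee(tz_1)]+O_\P(N^{-1/2})$. Expanding the binomial generating function gives $\E\,\ee(tz_1)=e^{-2\pi^2pqt^2}+O(N^{-1/2})$, locally uniformly in complex $t$. By Cauchy's formula this expansion may be differentiated, which finishes the proof.
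\end{proof}

\begin{lem}\label{corrected}
For each fixed $C$, on the event $\{\zeta e^{2\pi^2\sigma^2}\le C/\log N\}$,
\[
\widehat p_1-p=O_\P\big((1+\sigma^2)e^{2\pi^2\sigma^2}/N\big).
\]
\end{lem}

\begin{proof}
By Lemma~\ref{first}, $t:=\sqrt N(\widehat p_0/p-1)=O_\P(1)$. Lemma~\ref{expansion} gives
\[
\widehat p_0Y_i=K_i+tz_i+\xi_i+n_i+e_i'+y',\qquad
\frac{pY_i}{\sqrt N}=z_i+\frac{\xi_i+n_i+e_i}{\sqrt N}+y'',
\]
where $|e'|=O_\P(1+\sigma^2)$, and $y',y''$ are real and do not depend on $i$. The number $y'$ cancels in $\Psi_1/\Psi_0$, and $y''$ affects only the real part of this ratio. Since $K_i$ is an integer, $\ee(K_i)=1$. By the Cauchy--Schwarz inequality and Lemma~\ref{charfun},
\[
\mathrm{Im}\frac{\Psi_1}{\Psi_0}=\frac{\sqrt N}{p}\,\mathrm{Im}\frac{\Phi_1(t)+O_\P(\zeta)}{\Phi_0(t)+O_\P(\zeta)}
=\frac{\sqrt N}{p}\Big(2\pi pq\,t+O_\P\big(\zeta e^{2\pi^2\sigma^2}\big)\Big).
\]
Lemma~\ref{expansion} also gives $|Y|^2=(N^2q/p)(1+O_\P(\zeta))$. Hence the correction in \eqref{p1} equals
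\[
pt/\sqrt N+O_\P\big(\zeta e^{2\pi^2\sigma^2}/\sqrt N\big),
\]
and $pt/\sqrt N=\widehat p_0-p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
It suffices to find, in each subsequence, a further subsequence along which the claim holds. Suppose first that $T\le N$.

If $m=O(\sqrt N)$, then $r(\kappa)\asymp1$ and there is nothing to prove. If $\sqrt N\ll m\ll N^2/\log N$, then $\widehat p_0-p\to0$ and \eqref{switch} fails with probability tending to one. Lemma~\ref{first} gives the result.

Let now $N^2/m=O(\log N)$. By Lemma~\ref{first} and \eqref{lln}, $\widehat p_0-p=O_\P(N^{-1/2})$, and the left side of \eqref{switch} is $2\pi^2\sigma^2+o_\P(1)$. When \eqref{switch} holds, Lemma~\ref{corrected} applies, and its bound is $O_\P(N^{-1/2}/\log N)$. When \eqref{switch} fails, $N^{-1/2}=O_\P(\sigma^4e^{2\pi^2\sigma^2}/N)$. In both cases
\[
\widehat p-p=O_\P\Big(\min\big\{N^{-1/2},\ (1+\sigma^4)e^{2\pi^2\sigma^2}/N\big\}\Big).
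\]
If $m\gtrsim N^2$, then $\sigma=O_\P(1)$ and the error is $O_\P(1/N)$. If $m=o(N^2)$, then $T=o(N)$, and \eqref{lln2} gives $\sigma^2=(1+o_\P(1))p^2N^2/m$. As $\kappa>2\pi^2$, the error is $O_\P(r(\kappa))$.

If $T>N$, then (A.3) and \eqref{mlow} give $m_N\gtrsim N^2$. The case just treated shows that the error is $O_\P(1/N)$, and $r(\kappa)\ge1/N$.

It remains to compare $\varepsilon_N$ with $r(\kappa)$ when $\beta\ge1-N^{-1/6}$. Clearly $\varepsilon_N\lesssim1$. If $T\le N^{5/6}$, then $\varepsilon_N\le\sqrt N/m$. Otherwise $m\gtrsim TN^{1/6}$ and $\varepsilon_N\lesssim N^{-1/2}$. Finally, $\varepsilon_N\le N^{-4/3}N^2/m$ if $T\le N$, and $\varepsilon_N\lesssim N^{-4/3}$ if $T>N$. So $\varepsilon_N$ is also dominated by the third term in \eqref{rate}.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

Until the proof of Theorem~\ref{lower} we assume $m=o(N^2)$, so that $T=o(N)$. We fix $p_0,p_1\in[p-\delta,p]$ with $\delta\le p/2$, and take $\beta_0=\beta_1=\beta$. We write $U=U_\beta$ and $k=\lfloor Np\rfloor$.

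The plan is to change the graph until every row has $k$ nonzero entries, while keeping the row sums. The parameter $p_j$ then enters only through the row sums. These can be encoded in independent Poisson processes.

\subsection{Localization}
For a nonnegative matrix $B$, let $\mathbb Q_B$ be the law on $[0,T]$ of the process with intensity $\mu\one+BX_t$. Call $B$ \emph{admissible} if each row is constant on a set of at least $Np/4$ indices, vanishes elsewhere, and has sum in $[\beta/2,2\beta]$.

Let $V_t=|PX_t|^2/N$, and let $X^E_t$ be the average of $X^l_t$ over $l\in E$. If $|E|\ge Np/4$, then
\begin{equation}\label{avg}
|X^E_t-\overline X_t|\le2\sqrt{V_t/p}.
\end{equation}
Define
\[
\mathcal B_t=\Big\{\mu+\beta\overline X_t<\frac{\mu U(t)}2\Big\}\cup\Big\{V_t>\frac{p\mu^2U(t)^2}{64\beta^2}\Big\},\qquad W_t=\frac1{U(t)}+I_{\mathcal B_t}.
\]
For admissible $B$, \eqref{avg} gives $\lambda^i_t\ge\mu U(t)/8$ outside $\mathcal B_t$. Since always $\lambda^i_t\ge\mu$,
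\begin{equation}\label{invlambda}
1/\lambda^i_t\lesssim W_t\qquad\text{on every path.}
\end{equation}
For a constant $L\ge1$ and a number $a>0$, put $Q=L(T+m/N)$ and
\[
\tau=T\wedge\inf\Big\{t:\int_0^tV_sW_s\,ds\ge Q\ \text{ or }\ \beta\int_0^t\big(\overline X_s+2\sqrt{V_s/p}\big)ds\ge a\Big\}.
\]
This stopping time is a functional of the path alone. Let $d_\tau$ be the total variation distance on $\mathcal F_\tau$. Then
\begin{equation}\label{stop}
\TV(\P_0,\P_1)\le\P_0(\tau<T)+d_\tau(\P_0,\P_1).
\end{equation}

\begin{lem}\label{local}
Suppose that $a\ge Lm$, or that $m\ge N$ and $a\ge(1+\eta)m$ for a fixed $\eta>0$. Then $\limsup_N\P_0(\tau<T)\le C/L$, with $C$ depending only on $b$.
\end{lem}

\begin{proof}
Apply Section~\ref{sec:moments} with $p_0$ in place of $p$. By \eqref{lln2} we may restrict to graphs in $\Omega_N$ for which $U_\rho/U=1+o(1)$ uniformly on $[0,T]$. Then $\mu+\beta\E_\theta\overline X_t=(1+o(1))\mu U(t)$ and $\|V_t\|_4\lesssim U(t)+U(t)^2/N$. Markov's inequality and \eqref{m2} with exponent $8$ give
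\[
\P(\mathcal B_t\mid\theta)\lesssim U(t)^{-4}+N^{-4}\lesssim U(t)^{-2},
\]
where we used $U(t)\lesssim1+m\lesssim N^2$. By the Cauchy--Schwarz inequality, $\E_\theta[V_tW_t]\lesssim1+U(t)/N$. So the first threshold is reached with probability $O(1/L)$.

For the second threshold, $\beta\int_0^T\overline X_sds\le(1+o_\P(1))m$ by \eqref{m2}, and
\[
\E_\theta\int_0^T\sqrt{V_s}\,ds\lesssim\sqrt{Tm}+m/\sqrt N .
\]
The right side is always $O(m)$. It is $o(m)$ if $m\ge N$, because $T=o(N)$. Markov's inequality concludes the proof.
\end{proof}

\subsection{Perturbed Hawkes processes}
To \emph{delete a link} in a row of an admissible matrix means to remove a uniformly chosen index from its support, and to rescale the row so that its sum is unchanged. The mean of the new row is the old row. Because of this, the next bound is linear in $Q/N^2$, and not of the order of its square root.

\begin{lem}\label{delete}
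Let $B$ be admissible, and let $B'$ be obtained by deleting one link, independently, in each of $n$ given rows. For large $N$,
\[
d_\tau\big(\mathbb Q_B,\E\mathbb Q_{B'}\big)\lesssim\sqrt n\,Q/N^2 .
\]
\end{lem}

\begin{proof}
Expectations below are under $\mathbb Q_B$, and $\mathsf E$ averages over the deleted index $J$. Fix one of the $n$ rows, say $i$, with support $E$ and sum $S_i$. Deleting $J$ multiplies $\lambda^i_t$ by $1+w^J_t$, where
\[
w^J_t=-\frac{S_i\,(X^J_t-X^E_t)}{(|E|-1)\lambda^i_t},\qquad\mathsf Ew^J_t=0 .
\]
Put $D^J_t=\int_0^{t\wedge\tau}(w^J_s)^2\lambda^i_sds$. We have $\sum_{l\in E}(X^l_t-X^E_t)^2\le NV_t$. By \eqref{invlambda} and the definition of $\tau$, on every path,
\begin{equation}\label{brackets}
\max_JD^J_T\lesssim Q/N,\qquad \mathsf ED^J_T\le\Delta:=CQ/N^2 .
\end{equation}
Since $Q=o(N)$, we may assume $\max_JD^J_T\le1/4$.

Let $\mathcal E^J$ be the exponential martingale solving $d\mathcal E^J=\mathcal E^J_-w^JI_{[0,\tau]}dM^i$ with $\mathcal E^J_0=1$. By Jacod's formula \cite{Jacod}, the density of $\mathbb Q_{B'}$ with respect to $\mathbb Q_B$ on $\mathcal F_\tau$ is the product of the variables $\mathcal E^J_T$ over the modified rows. The process $(\mathcal E^J)^2e^{-D^J}$ is a nonnegative local martingale, so $\mathcal E^J$ is square integrable.

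If $\Gamma$ is a nonnegative submartingale and $D$ is continuous, adapted and increasing with $D_0=0$, then $\E\int_0^T\Gamma\,dD\le\E[\Gamma_TD_T]$. With $\Gamma=(\mathcal E^J-1)^2$, this gives
\[
\E(\mathcal E^J_T-1)^2=\E\int_0^T(\mathcal E^J_t)^2dD^J_t\le2\E D^J_T+\tfrac12\E(\mathcal E^J_T-1)^2 .
\]
Hence $\E\,\mathsf E(\mathcal E^J_T-1)^2\le4\Delta$.

Let $y_i=\mathsf E\mathcal E^J_T-1$. Because $\mathsf Ew^J=0$,
\[
y_i=\int_0^\tau\mathsf E\big[(\mathcal E^J_{t-}-1)w^J_t\big]\,dM^i_t .
\]
Apply the Cauchy--Schwarz inequality in $J$, and then the same submartingale bound with $\Gamma=\mathsf E(\mathcal E^J-1)^2$ and $D=\mathsf ED^J$. We obtain
\[
\E y_i^2\le\E\int_0^T\mathsf E(\mathcal E^J_t-1)^2\,d(\mathsf ED^J_t)\le4\Delta^2 .
\]

The $y_i$ of different rows are orthogonal, and the density of the mixture is $\prod_i(1+y_i)$. For numbers $y_i\ge-1$,
\[
\Big(1-\prod_i(1+y_i)\Big)_+\le\Big|\sum_iy_i\Big|+4\sum_iy_i^2 .
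\]
Indeed, this is clear if some $y_i<-1/2$, and otherwise it follows from $\log(1+y)\ge y-y^2$. So the distance is at most $\min\{1,\sqrt s+4s\}\le5\sqrt s$, where $s=4n\Delta^2$.
\end{proof}

Let $\widetilde\P_j$ be the law of the process with intensities
\[
\lambda^i_t=\mu+\frac{\beta K_i}{Np_j}X^{E_i}_t,
\]
where the $K_i$ are i.i.d.\ Binomial$(N,p_j)$, and the $E_i$ are i.i.d.\ uniform sets of size $k$, independent of the $K_i$.

\begin{lem}\label{shape}
For $j=0,1$, we have $d_\tau(\P_j,\widetilde\P_j)\lesssim Q\big(N^{-1}+\delta N^{-1/2}\big)+o(1)$.
\end{lem}

\begin{proof}
With probability $1-o(1)$, all $K_i$ lie in $[Np_j/2,2Np_j]$. Condition on such a vector $K$. Start from the random admissible matrix whose $i$th row has sum $\beta K_i/(Np_j)$ and a uniform support of size $K_i\vee k$, independently over $i$. Deleting $(k-K_i)_+$ links in row $i$ leads to $\P_j$ given $K$. Deleting $(K_i-k)_+$ links leads to $\widetilde\P_j$ given $K$.

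Perform the deletions in rounds, with at most one per row in each round. All intermediate matrices are admissible, and round $s$ involves at most $n_s=\#\{i:|K_i-k|\ge s\}$ rows. By Lemma~\ref{delete}, convexity and the triangle inequality, the total cost is $\lesssim QN^{-2}\sum_{s\ge1}\sqrt{n_s}$.

Let $d=\sqrt N+N\delta$. Since $\E(K_i-k)^4\lesssim d^4$,
\[
\sum_{s\ge1}\E\sqrt{n_s}\lesssim\sqrt N\sum_{s\ge1}\min\{1,d^2/s^2\}\lesssim\sqrt N\,d .\qedhere
\]
\end{proof}

\subsection{Comparison with Poisson mixtures}
Let $\nu_j$ be the law of a Poisson variable with random mean $aK/(Np_j)$, where $K$ is Binomial$(N,p_j)$.

\begin{lem}\label{poisson}
We have $d_\tau(\widetilde\P_0,\widetilde\P_1)\le\TV(\nu_0^{\otimes N},\nu_1^{\otimes N})$.
\end{lem}

\begin{proof}
Given $K$, let $\mathcal N^i_0$ and $\mathcal N^i$, $i\le N$, be independent Poisson processes of rates $\mu$ and $K_i/(Np_j)$. The random time change
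\[
Z^i_t=\mathcal N^i_0(t)+\mathcal N^i\Big(\beta\int_0^tX^{E_i}_sds\Big)
\]
is solved jump by jump, and its solution has law $\widetilde\P_j$ (see \cite[Chapter 6]{EK}). By \eqref{avg}, the argument of $\mathcal N^i$ is at most $a$ up to time $\tau$. The stopped path is therefore a function, not depending on $j$, of the sets $E_i$, the processes $\mathcal N^i_0$, and the restrictions of the $\mathcal N^i$ to $[0,a]$. Given the counts $\mathcal N^i(a)$, the law of these objects does not depend on $j$. The counts are i.i.d.\ with law $\nu_j$.
\end{proof}

We estimate the distance between the mixtures in two ranges of $a$.

\begin{lem}\label{small}
Let $p_0=p$ and $p_1=p-\delta$. If $a\le LN$, $1/N\le\delta\le p/2$ and $\delta a\le\sqrt N$, then
\[
\TV(\nu_0^{\otimes N},\nu_1^{\otimes N})\le C_L\,\delta a/\sqrt N+o(1).
\]
\end{lem}

\begin{proof}
Given $K\sim$ Binomial$(N,p)$, let $D$ be Binomial$(K,\delta/p)$. Then $K-D$ is Binomial$(N,p_1)$. Condition on $K\ge Np/2$, which holds in all $N$ coordinates with probability $1-o(1)$. The two Poisson means are $x=aK/(Np)$ and $x-aD_0/(Np_1)$, where $D_0=D-K\delta/p$.

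Let $D_0'$ be an independent copy of $D_0$. Summing the Poisson weights shows that the $\chi^2$ divergence of the mixture from Poisson$(x)$ is
\[
\E e^{sD_0D_0'}-1,\qquad s=\frac{a^2}{(Np_1)^2x}\lesssim\frac a{N^2}.
\]
Since $|sD_0'|\lesssim L$, the binomial generating function bounds this by $\E e^y-1$, where $y=C_Ls^2N\delta\,(D_0')^2$. We have $s^2N^2\delta\to0$, so Hoeffding's inequality gives $\E e^{2y}\le2$ for large $N$. Also $\E D_0^4\lesssim(N\delta)^2$. Thus
\[
\E e^y-1\le\E[ye^y]\le C_L'(\delta a/N)^2 .
\]
The claim follows because $1+\chi^2$ is multiplicative over products and $\TV\le\sqrt{\chi^2}$.
\end{proof}

In the second range we choose $Np_0$ and $Np_1$ to be integers. The two lattices are then in phase at the center of the distribution.

\begin{lem}\label{large}
Let $p_0=k/N$ and $p_1=(k-d)/N$, where $d$ is an integer with $1\le d\le\sqrt N$. Suppose that $s^2:=k^2/a$ tends to infinity and $s^2\le\log N$. Then
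\[
\TV(\nu_0^{\otimes N},\nu_1^{\otimes N})\lesssim d/\sqrt N+d\,e^{-2\pi^2s^2}+o(1).
\]
\end{lem}

\begin{proof}
Write an integer $n\ge0$ as $n=a(1+z/\sqrt N)$. Under both laws, $z$ has bounded fourth moment, and $|z|>\log N$ has probability $o(1/N)$, by the binomial and Poisson tail bounds. Let $|z|\le\log N$. Below, $\epsilon$ stands for quantities that are $O((\log N)^C/N)$.

Fix $j$, and put $\ell=a/(Np_j)$, $x_j=n/\ell$ and $v=x_j/\ell$. Then
\begin{equation}\label{xv}
x_j=Np_j\Big(1+\frac z{\sqrt N}\Big),\qquad v=s^2\Big(1+O\Big(\frac{1+|z|}{\sqrt N}\Big)\Big).
\end{equation}
Let $f(y)=\ell(\ell y)^ne^{-\ell y}/n!$, a gamma density with mode $x_j$. With $\mathsf b_j(l)$ the binomial weights,
\[
\nu_j(n)=\ell^{-1}\sum_l\mathsf b_j(l)f(l).
\]
Let $\varphi_v$ be the centered normal density of variance $v$. Let $\mathcal H(y\,|\,p)$ be the relative entropy of Bernoulli$(y)$ with respect to Bernoulli$(p)$, and set
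\[
\tilde{\mathsf b}_j(y)=\big(2\pi y(1-y/N)\big)^{-1/2}\exp\big(-N\mathcal H(y/N\,|\,p_j)\big).
\]
For $|l-x_j|\le(\log N)^2$, the formulas of Stirling and Taylor give
\[
f(l)=\varphi_v(l-x_j)(1+\epsilon),\qquad
\mathsf b_j(l)=\tilde{\mathsf b}_j(x_j)\big(1+\vartheta\,(l-x_j)+\epsilon\big),
\]
where $\vartheta=(\log\tilde{\mathsf b}_j)'(x_j)=O((1+|z|)/\sqrt N)$. The remaining values of $l$ are negligible. Indeed, $f$ is unimodal, so $f(l)\le e^{-c(\log N)^3}$ there, whereas $\tilde{\mathsf b}_j(x_j)\ge e^{-C(\log N)^2}$.

By Poisson summation,
\[
\sum_{l\in\mathbb Z}\varphi_v(l-x)=\Theta_v(x):=\sum_{l\in\mathbb Z}e^{-2\pi^2l^2v}\ee(lx),\qquad
\sum_{l\in\mathbb Z}(l-x)\varphi_v(l-x)=v\,\Theta_v'(x).
\]
The functions $\Theta_v-1$, $\Theta_v'$ and $\partial_v\Theta_v$ are $O(e^{-2\pi^2v})$. With \eqref{xv}, and $v-s^2=o(1)$, we obtain
\begin{equation}\label{localexp}
\nu_j(n)=\frac{Np_j}{a}\,\tilde{\mathsf b}_j(x_j)\Big[\Theta_{s^2}(x_j)+O\Big(\frac{(1+|z|)s^2e^{-2\pi^2s^2}}{\sqrt N}\Big)+\epsilon\Big].
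\end{equation}

We now compare $j=0$ with $j=1$. The function $\mathcal H(pt\,|\,p)$ is smooth in $(p,t)$ and vanishes to second order at $t=1$, for every $p$. Its $p$-derivative is therefore $O((t-1)^2)$. It follows that the two prefactors in \eqref{localexp} have ratio $1+O((1+z^2)d/N)$. Next, $x_0-x_1=d+dz/\sqrt N$, and $\Theta_{s^2}$ has period one. Hence
\[
|\Theta_{s^2}(x_0)-\Theta_{s^2}(x_1)|\lesssim d\,|z|\,e^{-2\pi^2s^2}/\sqrt N .
\]
Altogether,
\[
\Big|\frac{\nu_0(n)}{\nu_1(n)}-1\Big|\lesssim(1+z^2)\Big(\frac dN+\frac{(d+s^2)e^{-2\pi^2s^2}}{\sqrt N}\Big)+\epsilon .
\]
Since $s^2e^{-2\pi^2s^2}\to0$, this yields
\[
N\sum_n\big(\sqrt{\nu_0(n)}-\sqrt{\nu_1(n)}\big)^2\lesssim d^2/N+d^2e^{-4\pi^2s^2}+o(1).
\]
The left side bounds the squared total variation distance between the products.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Write $r=r(\kappa)$. If no $c$ worked for all large $N$, the best constant would tend to zero along a subsequence. Passing to a further subsequence, it is enough to treat the three cases below. In the first two, \eqref{stop} and Lemmas~\ref{local}, \ref{shape} and~\ref{poisson} give
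\begin{equation}\label{total}
\TV(\P_0,\P_1)\le\frac CL+CL\Big(T+\frac mN\Big)\frac{\delta}{\sqrt N}+\TV(\nu_0^{\otimes N},\nu_1^{\otimes N})+o(1),
\end{equation}
where we used $Q=o(N)$. We fix $L$ so that $C/L\le1/4$, and then choose $c$ small.

\emph{Case 1: $m\le N$.} Take $a=Lm$, $\delta=2cr$, $p_0=p$ and $p_1=p-\delta$. Here $N^{-1/2}\le r\le\min\{1,2\sqrt N/m\}$ and $T\le m/\mu$. So the second term in \eqref{total} is $O(cL)$. By Lemma~\ref{small}, the third is at most $4cLC_L+o(1)$.

\emph{Case 2: $N<m=o(N^2)$.} Choose $\eta>0$ with $2\pi^2/(1+\eta)>\kappa$. Take
\[
a=\max\{(1+\eta)m,\ k^2/\log N\},\qquad d=\lceil2cNr\rceil,
\]
and let $p_0,p_1$ be as in Lemma~\ref{large}. Then $s^2\to\infty$ and $s^2\le\log N$. For large $N$ we have $Nr\le\min\{2\sqrt N,e^{2\pi^2s^2}\}$. Hence the third term in \eqref{total} is $O(c)+o(1)$. Since we may take $\delta=(d+1)/N\lesssim N^{-1/2}$, the second term is $o(1)$.

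\emph{Case 3: $m\gtrsim N^2$.} Now $r\asymp1/N$. Keep $h$ fixed, and take $p_0=p$, $p_1=p-2cr$ and $\beta_j=\beta p_j/p$. The conditional law of $Z$ given $\theta$ is the same under both hypotheses. The relative entropy of the two laws of $\theta$ is $O(N^2c^2r^2)=O(c^2)$, and Pinsker's inequality applies.

In each case $\TV(\P_0,\P_1)\le1/2$ for small $c$ and large $N$. The events $\{|\check p-p_j|<cr\}$, $j=0,1$, are disjoint. Their complements therefore have probabilities, under $\P_0$ and $\P_1$ respectively, that add up to at least $1/2$.
\end{proof}

\section{Proofs of the Corollaries}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor1}]
The term $\varepsilon_N$ is negligible by Theorem~\ref{upper}. The third term in \eqref{rate} equals
\[
N^{-1+\kappa m_*/(4\pi^2m)}.
\]
If $m\le xm_*$ with $x<1$, choose $\kappa\in(2\pi^2x,2\pi^2)$ in Theorem~\ref{lower}. This term is then at least $N^{-1/2}$, and it exceeds $1$ when $m\le N$. So it does not affect the order of $r(\kappa)$. If $m\sim xm_*$ with $x\ge1$, let $\kappa$ tend to $2\pi^2$ from above in Theorem~\ref{upper} and from below in Theorem~\ref{lower}. If $m\gtrsim N^2$, then $r(\kappa)\asymp1/N$ for every $\kappa$. The last assertion follows from Lemma~\ref{renewal}(1).
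\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
Assumption (A.3) holds for every $T\ge1$, since $\beta=1$. The elementary renewal theorem gives $U_1(t)\sim t/\gamma$. Hence $m\asymp T^2$, and $m\sim\mu T^2/(2\gamma)$ as $T\to\infty$. In particular $m/m_*\sim(T/T_*)^2$, and the four cases follow from Corollary~\ref{cor1}.
\end{proof}

\end{document}
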